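\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Finitely generated inner ultrahomogeneous groups}
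\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 20F50, 20E32, 03C15}
\keywords{inner ultrahomogeneous group, Hall's universal group, conjugacy classes, small cancellation, Dehn filling}

\begin{document}

\begin{abstract}
We prove that every countable group embeds into a $2$-generated simple group in which every isomorphism between finitely generated subgroups is a conjugation. The embedding adds no new finite orders of elements, so it extends Osin's theorem on groups with two conjugacy classes from single elements to arbitrary finite tuples. We also construct an infinite $2$-generated torsion group with the same homogeneity property. Its proper subgroups are exactly the countable locally finite groups. All these groups can be chosen to have property (T), and none of them has a generic automorphism.
\end{abstract}

\maketitle

\section{Introduction}

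Following Rzepecki \cite{Rze24}, we call a group \emph{inner ultrahomogeneous} if every isomorphism between two of its finitely generated subgroups is given by conjugation. The prototype is Hall's universal group $\Gamma_F$ \cite{Hal59}, the Fra\"iss\'e limit of the finite groups. Other examples are existentially closed groups and unions of towers of HNN extensions. Rzepecki showed that the condition has strong consequences. Such a group of infinite exponent has abelian subgroups of infinite rank and a very wild first order theory. If it is countable and its age satisfies a mild closure condition, it has ample generic automorphisms.

The infinite examples in \cite{Rze24} all arise by adjoining new conjugating elements indefinitely, and none is finitely generated. The torsion ones are existentially closed locally finite groups, and that paper ends by raising the problem of whether there are any others. We show here that the process of adjoining conjugators can be made to close up, both over an arbitrary countable group and within the class of torsion groups.

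For cyclic subgroups, this is a classical problem. Higman, Neumann and Neumann \cite{HNN49} constructed infinite groups with two conjugacy classes, and the existence of finitely generated ones stayed open for decades. It was settled by Osin \cite{Osi10}: every countable group embeds into a $2$-generated group, with the same finite orders of elements, in which any two elements of equal order are conjugate. Among torsion groups, Ivanov found infinite $2$-generated groups of large prime exponent $p$ with $p$ conjugacy classes \cite[Theorem 41.2]{Ols91}. Obraztsov \cite{Obr90} built finitely generated simple groups with prescribed proper subgroups, provided that these have no involutions. To our knowledge, no infinite finitely generated inner ultrahomogeneous group appears in the literature.

\begin{mainthm}
Let $\Lambda$ be a non-cyclic torsion-free hyperbolic group.
\begin{enumerate}
\item For every countable group $C$, the group $\Lambda$ has an infinite simple inner ultrahomogeneous quotient $\Gamma$ which contains $C$ and has the same finite orders of elements as $C$.
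\item If $C$ has elements of all finite orders, then $\Gamma$ in \textup{(1)} can be chosen so that each of its proper finitely generated subgroups lies in an existentially closed subgroup.
\item The group $\Lambda$ has an infinite simple inner ultrahomogeneous quotient which is torsion and whose proper subgroups are, up to isomorphism, exactly the countable locally finite groups.
\item None of these quotients has a generic automorphism. For an appropriate $\Lambda$, all of them are $2$-generated and have property \textup{(T)}.
\end{enumerate}
\end{mainthm}
\begin{proof}
Parts (1), (2) and (3) are special cases of Theorems~\ref{thm:embedding}, \ref{thm:ec} and~\ref{thm:torsion}, respectively. For (4), see Remark~\ref{rem:aut} and Example~\ref{ex:T}.
\end{proof}

Part (1) contains Osin's theorem. Part (3) gives an infinite torsion inner ultrahomogeneous group which is not even locally finite.

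As in \cite{Osi10}, our groups are limits of negatively curved groups, and conjugators are adjoined by HNN extensions and then absorbed by small cancellation. For general subgroups this cannot always be done, so we aim for less: each pair of tuples is either made conjugate or made to satisfy different relations. Subgroups which are geometrically large are made equal to the whole group. They are then handled by the rigidity theorems of \cite{MO10,AMS16}; Minasyan \cite{Min09} used such rigidity to control automorphisms of groups with two conjugacy classes.

The main difficulty comes from involutions. Any two of them generate a dihedral group, so torsion cannot be confined to a malnormal subgroup, and one has to deal with large normalisers of finite subgroups. In (3) this is unavoidable: a nontrivial torsion inner ultrahomogeneous group has involutions \cite{Rze24}, and in an infinite finitely generated torsion group they have infinite centralisers \cite{Shu72}.

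We treat these normalisers in two ways. For (1) and (2), we show that HNN extensions along them can still be absorbed (Proposition~\ref{prop:hnn}); Hull \cite[Section 6]{Hul16} proved this for cyclic subgroups. For (3), we make them finite by the iterated Dehn filling of Agol, Groves and Manning \cite{Ago13}. This requires the centralisers of torsion elements to remain virtually special throughout, although the ambient group may have property (T). We prove that they do by applying Smith theory to a coned-off classifying space (Proposition~\ref{prop:filling}). Spaces of this kind were used by Petrosyan and Sun \cite{PS24} to compute the cohomology of fillings.

\subsection*{Structure}
Section~\ref{sec:prelim} states the published results that we use. Section~\ref{sec:defs} sets up the limit construction common to all parts. Section~\ref{sec:embedding} contains the embedding theorems, and Section~\ref{sec:torsion} the torsion groups; these two sections are independent of each other. Section~\ref{sec:examples} gives examples and a question.

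\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
We write $g^h=h^{-1}gh$, and $\ncl{\cdot}$ for normal closure. If $H$ is a subgroup, $C_H(f)$ is the set of elements of $H$ which commute with $f$. Elements and subgroups keep their names when we pass to a quotient. A group has \emph{trivial finite radical} if it has no nontrivial finite normal subgroup. Two elements are \emph{commensurable} if some nonzero powers of them are conjugate.

Finite tuples $a,b$ of equal length \emph{have the same relations} if, for every group word $w$, we have $w(a)=1$ exactly when $w(b)=1$. Equivalently, $a\mapsto b$ extends to an isomorphism $\langle a\rangle\to\langle b\rangle$.

For an isomorphism $p\colon A\to B$ between subgroups of $G$, we write $G*_p$ for the HNN extension $\langle G,t\mid x^t=p(x),\ x\in A\rangle$. In an HNN extension or an amalgam, every element of finite order is conjugate into a factor \cite[Section IV.2]{LS01}.

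\subsection{Acylindrically hyperbolic groups}
Let $G$ act on a hyperbolic graph $X$ with base vertex $o$. An element $h$ is \emph{loxodromic} if $n\mapsto h^no$ is a quasi-isometric embedding, and then $\ell_h=\langle h\rangle o$ is its \emph{axis}. It is \emph{WPD} if, moreover, for every $\varepsilon$ there is an $n$ such that only finitely many elements move both $o$ and $h^no$ by at most $\varepsilon$.

The action is \emph{acylindrical} if for every $\varepsilon$ there are $R,N$ such that, for any two points at distance at least $R$, at most $N$ elements move both by at most $\varepsilon$. A subgroup is \emph{non-elementary} if it contains two loxodromic elements with disjoint pairs of limit points. By \emph{projection} we mean closest point projection.

Following \cite{Hul16}, we call $S\leq G$ \emph{suitable} if it normalises no nontrivial finite subgroup of $G$ and is non-elementary for an acylindrical action of $G$ on a hyperbolic Cayley graph of $G$ (the generating set may be infinite). A group has a suitable subgroup if and only if it is acylindrically hyperbolic with trivial finite radical.

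\begin{fact}\label{fct:acyl}
Let $G$ act acylindrically on a hyperbolic Cayley graph $X$ of $G$.
\begin{enumerate}
\item Every subgroup has bounded orbits, or is virtually cyclic and contains a loxodromic element, or is non-elementary.
\item A loxodromic element $h$ lies in a unique maximal virtually cyclic subgroup $E(h)$, which contains the centralisers of its nonzero powers. The projections to $\ell_h$ of the sets $g\ell_h$, $g\notin E(h)$, have uniformly bounded diameter. So do the projections of all translates of $\ell_{h'}$, if $h'$ is loxodromic and not commensurable with $h$.
\end{enumerate}
Suppose also that $G$ is non-elementary and has trivial finite radical.
\begin{enumerate}
\setcounter{enumi}{2}
\item There are infinitely many pairwise non-commensurable loxodromic elements $h$ with $E(h)=\langle h\rangle$.
\item The nontrivial normal subgroups of $G$ are suitable. Any two of them intersect nontrivially, but the intersection of all of them is trivial.
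\end{enumerate}
\end{fact}
\begin{proof}
Part (1) is \cite[Theorem 1.1]{Osi16}. For (2), see Lemma 6.5 and the proof of Theorem 6.8 in \cite{DGO17}. Part (3) is \cite[Lemma 5.6]{Hul16}.

In (4), a nontrivial normal subgroup is infinite, hence non-elementary \cite[Lemma 7.1]{Osi16}. It normalises a unique maximal finite subgroup \cite[Lemma 5.5]{Hul16}, which must be normal in $G$ and so trivial. Two such subgroups cannot commute, by (2), so they intersect nontrivially. The last assertion follows from \cite[Theorem 7.19]{DGO17}, applied to the subgroups $\ncl{h^n}$ with $h$ as in (3).
\end{proof}

\begin{fact}[{\cite[Theorem 1.4]{Osi16}}]\label{fct:wpd}
If $h\in G$ is WPD for some action of $G$ on a hyperbolic graph, then $h$ is loxodromic for an acylindrical action on a hyperbolic Cayley graph of $G$.
\end{fact}

\begin{fact}\label{fct:hull}
Let $S\leq G$ be suitable, let $t_1,\ldots,t_m\in G$, and let $\Omega\subseteq G$ be finite. There are $s_1,\ldots,s_m\in S$ such that, for $\bar G=G/\ncl{t_1s_1,\ldots,t_ms_m}$:
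\begin{itemize}
\item $\Omega$ injects into $\bar G$, and the image of $S$ is suitable in $\bar G$;
\item every element of finite order in $\bar G$ is the image of an element of finite order.
\end{itemize}
\end{fact}
\begin{proof}
This is \cite[Theorem 1.5]{Hul16}. The form of the relators is given by the construction in its proof.
\end{proof}

\begin{fact}[\cite{AMS16}]\label{fct:normal}
Let $G$ be acylindrically hyperbolic with trivial finite radical. If $\varphi$ is an injective endomorphism of $G$ such that $\varphi(M)\subseteq M$ for every normal subgroup $M$, then $\varphi$ is an inner automorphism.
\end{fact}

\subsection{Hyperbolic groups}
A subgroup of a hyperbolic group is non-elementary exactly when it is not virtually cyclic. A hyperbolic group has finitely many conjugacy classes of elements of finite order. Its centralisers are quasiconvex, and in particular finitely generated.

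\begin{fact}[{\cite[Corollary 1.4]{MO10}}]\label{fct:comm}
Let $G$ be non-elementary hyperbolic with trivial finite radical, and let $\varphi\in\Aut(G)$. If $\varphi(g)$ is commensurable with $g$ for every $g$, then $\varphi$ is inner.
\end{fact}

\begin{fact}\label{fct:olsh}
Let $G$ be hyperbolic, and let $S\leq G$ be non-elementary and normalise no nontrivial finite subgroup. Let $Q$ be the union of a finite set and finitely many quasiconvex subgroups $H_j$, where $S\cap H_j^g$ has infinite index in $S$ for all $j$ and all $g\in G$. Then there is an epimorphism $\psi$ from $G$ onto a non-elementary hyperbolic group $\bar G$ with trivial finite radical such that:
\begin{itemize}
\item $\psi(S)=\bar G$, and $\psi$ is injective on $Q$;
\item $\ker\psi$ is torsion-free, and every element of finite order in $\bar G$ is the image of an element of finite order;
\item $C_{\bar G}(\psi(x))=\psi(C_G(x))$ for all $x\in Q$.
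\end{itemize}
\end{fact}
\begin{proof}
Combine Lemma 1.1 and Theorems 1 and 3 of \cite{Min05}. The case of finite $Q$ goes back to \cite{Ols93}.
\end{proof}

In this paper, a \emph{virtually special} group is a hyperbolic group with a finite index subgroup which is the fundamental group of a compact special cube complex. Finite groups and virtually cyclic groups are examples.

\begin{fact}\label{fct:special}
\begin{enumerate}
\item A virtually special group is residually finite and virtually torsion-free. Its quasiconvex subgroups are separable and virtually special.
\item A finitely generated group acting without inversions on a tree, with finite edge stabilisers and virtually special vertex stabilisers, is virtually special.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), see \cite{HW08,Hag08}. In (2), there is an invariant subtree with finite quotient, so \cite[Theorem 13.3]{Wis21} applies.
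\end{proof}

\subsection{Dehn filling}
A \emph{malnormal family} in a hyperbolic group $G$ is a finite family of infinite quasiconvex subgroups $P_1,\ldots,P_m$ such that $P_i\cap P_j^g$ is finite unless $i=j$ and $g\in P_i$. Then $G$ is hyperbolic relative to this family \cite[Theorem 7.11]{Bow12}.

\begin{fact}\label{fct:family}
Let $G$ be non-elementary hyperbolic with trivial finite radical, and let $P_1,\ldots,P_m$ be a malnormal family of subgroups of infinite index.
\begin{enumerate}
\item If $u$ has infinite order and no nontrivial power of $u$ is conjugate into any $P_i$, then adding $E(u)$ gives a malnormal family. There is such a $u$ with $E(u)=\langle u\rangle$.
\item If $H\leq G$ is quasiconvex, then the infinite subgroups of the form $H\cap P_i^g$ fall into finitely many $H$-conjugacy classes. Representatives of these classes form a malnormal family in $H$.
\end{enumerate}
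\end{fact}
\begin{proof}
See \cite[Sections 2 and 3]{MO10} for (1) and \cite[Theorem 9.1]{Hru10} for (2).
\end{proof}

Given normal subgroups $N_i\unlhd P_i$, put $K=\ncl{N_1,\ldots,N_m}$. The quotient $G/K$ is called a \emph{filling} of $G$.

\begin{fact}\label{fct:filling}
For every finite $\Omega\subseteq G$ there is a finite $\Xi\subseteq G\setminus\{1\}$ such that the following hold whenever each $N_i$ misses $\Xi$ and is either trivial or of finite index in $P_i$.
\begin{enumerate}
\item $G/K$ is hyperbolic, $\Omega$ injects into it, and $K\cap P_i=N_i$. The image of $P_i$ has finite intersection with its conjugate by any element outside that image.
\item There are left transversals $T_i$ of $P_iK$ in $G$ such that $K$ is the free product of the groups $tN_it^{-1}$, for $1\leq i\leq m$ and $t\in T_i$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (1) follows from \cite[Theorem 1.1 and Corollary 1.2]{Osi07}. Part (2) is the Cohen--Lyndon theorem of \cite{Sun20}.
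\end{proof}

Suppose that the $P_i$ are residually finite. We say that a statement holds for \emph{all deep fillings} if there are finite index subgroups $\dot P_i\leq P_i$ such that it holds whenever each $N_i$ has finite index in $P_i$ and lies in $\dot P_i$. Such $N_i$ always exist. We may impose finitely many statements of this kind at once, and Fact~\ref{fct:filling} holds for all deep fillings.

The \emph{height} of $H\leq G$ is the largest $n$ for which there are $n$ distinct cosets $g_jH$ with $\bigcap_jg_jHg_j^{-1}$ infinite; it is $0$ if $H$ is finite. Quasiconvex subgroups of hyperbolic groups have finite height \cite{GMRS98}.

\begin{fact}\label{fct:agm}
\begin{enumerate}
\item All deep fillings of a virtually special group along a malnormal family are virtually special.
\item Let $H$ be an infinite, quasiconvex, virtually special subgroup of a hyperbolic group $G$. There is a malnormal family in $G$, each member of which has a finite index subgroup conjugate into $H$, such that in all deep fillings the image of $H$ is quasiconvex and has smaller height than $H$.
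\end{enumerate}
\end{fact}
\begin{proof}
Part (1) is Wise's malnormal special quotient theorem \cite{Wis21}; see also \cite{AGM16}. Part (2) is the height reduction theorem in the appendix to \cite{Ago13} (Theorem A.16 in the arXiv numbering), for the family induced by $H$. That theorem assumes that $N_i^g\leq H$ whenever $H\cap P_i^g$ is infinite. These intersections have finite index in $P_i^g$ and fall into finitely many $H$-conjugacy classes, so the assumption holds for all deep fillings.
\end{proof}

\section{Definitions and preliminary observations}\label{sec:defs}

Let $\cC$ be a class of finitely generated groups.

\begin{definition}
Let $G\in\cC$, and consider a property of quotients of $G$.
\begin{itemize}
\item It \emph{can be forced} in $G$ if, for every finite $\Omega\subseteq G$, it holds in some quotient which belongs to $\cC$ and into which $\Omega$ injects.
\item It is \emph{stable} if every quotient $\bar G$ having it contains a finite set $\Omega$ such that it holds in all quotients of $\bar G$ into which $\Omega$ injects.
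\end{itemize}
\end{definition}

Forcing may be done in several steps: we can first force an auxiliary property and then work in the resulting quotient.

\begin{definition}
A pair $(a,b)$ of finite tuples of equal length is \emph{settled} if $a$ and $b$ are conjugate, or do not have the same relations.
\end{definition}

Thus a group is inner ultrahomogeneous if and only if all pairs in it are settled. Being settled is stable, since conjugacy passes to quotients, while a difference in relations is witnessed by one nontrivial element.

\begin{lemma}\label{lem:limit}
Let $G_0\in\cC$ and let $\Omega_0\subseteq G_0$ be finite. Suppose we are given countably many stable properties, each of which can be forced in every quotient of $G_0$ lying in $\cC$. Then there is a sequence of epimorphisms $G_0\to G_1\to\cdots$ in $\cC$ whose direct limit $\Gamma$ has all these properties, and $\Omega_0$ injects into $\Gamma$.
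\end{lemma}
\begin{proof}
Enumerate the properties. Given $G_n$ and $\Omega_n$, let $G_{n+1}\in\cC$ be a quotient of $G_n$ which has the $n$-th property and into which $\Omega_n$ injects. Let $\Omega_{n+1}$ be the union of the image of $\Omega_n$ and a finite set witnessing stability. Any equality in $\Gamma$ holds in some $G_n$, so each $\Omega_n$ injects into $\Gamma$. The conclusion follows.
\end{proof}

\section{Embedding countable groups}\label{sec:embedding}

Fix a nonempty set $\pi$ of positive integers closed under divisors. In this section, forcing refers to the class $\cA_\pi$ of finitely generated acylindrically hyperbolic groups with trivial finite radical in which all finite orders of elements lie in $\pi$.

\subsection{Absorbing extensions}

\begin{lemma}\label{lem:absorb}
Let $G$ be a finitely generated group whose finite orders of elements lie in $\pi$. If $S\leq G$ is suitable and $\Omega\subseteq G$ is finite, then some epimorphism from $G$ onto a member of $\cA_\pi$ is surjective on $S$ and injective on $\Omega$.
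\end{lemma}
\begin{proof}
Apply Fact~\ref{fct:hull} to generators $t_1,\ldots,t_m$ of $G$.
\end{proof}

We want to apply this lemma to a group sitting inside its own HNN extension. The next two statements show when this is possible. For a subgroup $A$ of a group acting on a hyperbolic graph, let $Y_A$ be the union of all geodesics between points of $Ao$. This is an $A$-invariant quasiconvex subgraph.

\begin{lemma}\label{lem:transverse}
Let $G$ have trivial finite radical and act acylindrically and non-elementarily on a hyperbolic Cayley graph $X$. Suppose that neither of the subgroups $A,B\leq G$ is suitable. Then there is a loxodromic $h$ with $E(h)=\langle h\rangle$ such that the projections to $\ell_h$ of all the sets $gY_A$ and $gY_B$, $g\in G$, have uniformly bounded diameter.
\end{lemma}
\begin{proof}
By Fact~\ref{fct:acyl}(1), each of $A,B$ has bounded orbits, or is virtually cyclic with a loxodromic element, or normalises a nontrivial finite subgroup. By Fact~\ref{fct:acyl}(3), we can choose a loxodromic $h$ with $E(h)=\langle h\rangle$ which is not commensurable with a loxodromic element of $A$ or $B$ in the second case.

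By symmetry, it is enough to consider $A$. In the first case $Y_A$ is bounded. In the second it lies near the axis of an element of $A$, and Fact~\ref{fct:acyl}(2) applies.

Suppose that $A$ normalises a finite subgroup $F$, and take $f\in F\setminus\{1\}$. For $x\in A$ we have $d(xo,fxo)=d(o,f^xo)$, which is bounded because $f^x\in F$. By hyperbolicity, $f$ moves all points of $Y_A$ by a bounded amount. Hence $f'=gfg^{-1}$ moves all points of $gY_A$ by a bounded amount. Here and below, the bounds do not depend on $g$.

Let $y,y'$ be projections to $\ell_h$ of two points of $gY_A$. If they are far apart, then by quasiconvexity both lie within bounded distance of $gY_A$. So $f'$ moves both by a bounded amount, and the projection of $f'\ell_h$ to $\ell_h$ has diameter at least $d(y,y')$ minus a constant. But $f'$ is a nontrivial element of finite order, so $f'\notin E(h)$. Fact~\ref{fct:acyl}(2) now bounds $d(y,y')$.
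\end{proof}

\begin{proposition}\label{prop:hnn}
Let $G$ be acylindrically hyperbolic with trivial finite radical, and suppose that neither of $A,B\leq G$ is suitable. Let $G^*$ be either $G*_p$, for an isomorphism $p\colon A\to B$, or $G*_AD$, for a group $D\geq A$. Then $G$ is a suitable subgroup of $G^*$.
\end{proposition}
\begin{proof}
Take $X$ and $h$ as in Lemma~\ref{lem:transverse}. For each coset $gA$, add to $X$ a vertex $gv_A$ adjacent to all vertices of $gY_A$, and do the same for $B$. The resulting $G$-graph $\hat X$ is hyperbolic, because coning off uniformly quasiconvex subgraphs preserves hyperbolicity \cite[Proposition 2.6]{KR14}.

By Lemma~\ref{lem:transverse}, the projection $X\to\ell_h$ extends to a map $\rho\colon\hat X\to\ell_h$ which is coarsely Lipschitz, where $\ell_h$ carries the metric of $X$. In particular, $h$ is loxodromic on $\hat X$.

Now take one copy $\gamma\hat X$ of $\hat X$ for each coset $\gamma G$ in $G^*$. If $G^*=G*_p$, with stable letter $t$, join $\gamma v_A$ to $\gamma tv_B$ by an edge, for each coset $\gamma A$. If $G^*=G*_AD$, add one vertex for each coset $\gamma D$, and join $\gamma v_A$ to $\gamma D$, for each coset $\gamma A$. We obtain a $G^*$-graph $W$ which becomes the Bass--Serre tree when each copy of $\hat X$ is collapsed to a point. So every new edge separates $W$. It follows that $W$ is hyperbolic and that $\hat X$ is isometrically embedded in it.

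Fix $\varepsilon>0$. We claim that, for all large $n$, every $\gamma\in G^*$ which moves both $o$ and $h^no$ by at most $\varepsilon$ in $W$ belongs to $\langle h\rangle$.

If $\gamma\notin G$, then all paths from $\hat X$ to $\gamma\hat X$ cross one fixed edge. This gives $d_W(o,h^no)\leq2\varepsilon$, which is false for large $n$. So $\gamma\in G$. Then $\rho(\gamma o)$ and $\rho(\gamma h^no)$ are near $o$ and $h^no$ respectively, with a bound independent of $n$ and $\gamma$. For large $n$, the projection of $\gamma\ell_h$ to $\ell_h$ therefore exceeds the bound in Fact~\ref{fct:acyl}(2). Hence $\gamma\in E(h)=\langle h\rangle$, as claimed.

Only finitely many powers of $h$ move $o$ by at most $\varepsilon$, so $h$ is WPD on $W$. By Fact~\ref{fct:wpd}, it is loxodromic for an acylindrical action of $G^*$ on a hyperbolic Cayley graph. Since $G$ contains $h$ and is not virtually cyclic, it is non-elementary for that action.

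Finally, a finite subgroup of $G^*$ normalised by $G$ commutes with some $h^k$, $k>0$. Each of its elements then moves all the points $h^{kn}o$ by the same amount. By the claim, this subgroup lies in $\langle h\rangle$, so it is trivial.
\end{proof}

\subsection{Settling pairs}

\begin{lemma}\label{lem:generating}
Let $G\in\cA_\pi$ be generated by a tuple $a$, and let $b$ be a tuple in $G$ of the same length. Then $(a,b)$ can be forced to be settled.
\end{lemma}
\begin{proof}
If the pair is not settled already, then $a\mapsto b$ extends to an injective endomorphism $\varphi$ of $G$ which is not inner. By Fact~\ref{fct:normal}, there are $M\unlhd G$ and $t\in M$ with $\varphi(t)\notin M$.

We first find a nontrivial subgroup $S\leq M$, normal in $G$, such that $\varphi(ts)\notin M$ for all $s\in S$. If $M\cap\varphi^{-1}(M)$ is nontrivial, it works. Otherwise, use Fact~\ref{fct:acyl}(4) to choose a nontrivial $M'\unlhd G$ with $t\notin M'$, and put $S=M\cap M'$. Then every $ts$ is a nontrivial element of $M$, so it lies outside $\varphi^{-1}(M)$.

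By Fact~\ref{fct:acyl}(4), $S$ is suitable. Given a finite $\Omega$, Fact~\ref{fct:hull} provides $s\in S$ such that $\bar G=G/\ncl{ts}$ belongs to $\cA_\pi$ and $\Omega$ injects into it. Write $ts=w(a)$. Then $w(a)=1$ in $\bar G$. On the other hand, $w(b)=\varphi(ts)\notin M$ and $\ncl{ts}\leq M$, so $w(b)\neq1$ in $\bar G$.
\end{proof}

\begin{proposition}\label{prop:settle}
In a group $G\in\cA_\pi$, every pair $(a,b)$ can be forced to be settled.
\end{proposition}
\begin{proof}
We may assume that $a\mapsto b$ extends to an isomorphism $p\colon A\to B$, where $A=\langle a\rangle$ and $B=\langle b\rangle$. If $A$ is suitable, use Lemma~\ref{lem:absorb} to force that $a$ generates the group, and apply Lemma~\ref{lem:generating}. The case of suitable $B$ is symmetric.

If neither is suitable, then $G$ is suitable in $G*_p$ by Proposition~\ref{prop:hnn}. Lemma~\ref{lem:absorb} gives a quotient of $G*_p$ in $\cA_\pi$ onto which $G$ maps, injectively on any given finite set. In this quotient, $a$ and $b$ are conjugate.
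\end{proof}

\subsection{The embedding theorems}

\begin{theorem}\label{thm:embedding}
Let $\Lambda$ be a finitely generated acylindrically hyperbolic group with trivial finite radical. Let $C$ be a countable group in which every finite order of an element of $\Lambda$ occurs. Then $\Lambda$ has an infinite simple inner ultrahomogeneous quotient $\Gamma$ which contains $C$ and has the same finite orders of elements as $C$.
\end{theorem}
\begin{proof}
Let $\pi$ be the set of finite orders of elements of $C$. A tower of HNN extensions embeds $C$ into a countable simple group $C_1$ with elements of infinite order and no new finite orders \cite[Section 7.4]{Rze24}. In turn, $C_1$ embeds into a $2$-generated group $C_2$ with no new finite orders \cite[Theorem IV.3.1]{LS01}. Fix $c\in C_1\setminus\{1\}$.

By Proposition~\ref{prop:hnn} with trivial $A$ and $B$, the group $\Lambda$ is suitable in $\Lambda*C_2$. By Lemma~\ref{lem:absorb}, this free product has a quotient $G_0\in\cA_\pi$ onto which $\Lambda$ maps and in which $c\neq1$.

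Apply Lemma~\ref{lem:limit} with $\Omega_0=\{1,c\}$ to the properties ``$(a,b)$ is settled'', for all pairs of tuples in $G_0$. They can be forced by Proposition~\ref{prop:settle}. The limit $\Gamma$ is inner ultrahomogeneous. Since $c$ survives and $C_1$ is simple, $C_1$ embeds into $\Gamma$. An element of finite order in $\Gamma$ comes from an element of finite order in some $G_n$, so its order lies in $\pi$.

Every element of $\Gamma$ thus has the same order as an element of $C_1$, and so is conjugate into $C_1$. A nontrivial normal subgroup of $\Gamma$ therefore meets $C_1$ nontrivially, contains $C_1$, and equals $\Gamma$.
\end{proof}

By a \emph{system} we mean a finite set of equations and inequations. A group is \emph{existentially closed} if every system with coefficients in it which is solvable in some overgroup is solvable in the group itself. Such a group is never finitely generated, since it has trivial centre while each finite subset of it has a nontrivial centraliser. Our groups can come very close.

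\begin{theorem}\label{thm:ec}
If $C$ has elements of all finite orders, then $\Gamma$ in Theorem~\ref{thm:embedding} can be chosen so that each of its proper finitely generated subgroups lies in an existentially closed subgroup.
\end{theorem}
\begin{proof}
Now $\pi$ consists of all positive integers. For each tuple $a$ in $G_0$ and each system $\Sigma(a,x)$ with coefficients from $a$, add to our list the property that one of the following holds:
\begin{enumerate}
\item[(i)] $a$ generates the group;
\item[(ii)] $\Sigma$ has a solution in the group;
\item[(iii)] $\Sigma$ has no solution in any overgroup of $\langle a\rangle$.
\end{enumerate}

Conditions (i) and (ii) are clearly stable. Let $D$ be obtained from $\langle a\rangle$ by adjoining generators $x$ subject to the equations of $\Sigma$. Condition (iii) says that an inequation of $\Sigma$ fails in $D$, or that some nontrivial element of $\langle a\rangle$ dies in $D$. Both alternatives persist in quotients, provided in the second case that this element survives. So (iii) is stable too.

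The property can be forced in any quotient $G\in\cA_\pi$ of $G_0$. If $\langle a\rangle$ is suitable, Lemma~\ref{lem:absorb} forces (i). If it is not, and (iii) fails, then $D$ contains $\langle a\rangle$ and a solution of $\Sigma$. We then force (ii) by applying Proposition~\ref{prop:hnn} and Lemma~\ref{lem:absorb} to $G*_{\langle a\rangle}D$, keeping the inequations true.

Now let $A=\langle a\rangle$ be a proper subgroup of the limit $\Gamma$, and let $\Sigma(a,x)$ be solvable in an overgroup $D$ of $A$. Enlarge $\Sigma$ by requiring a nontrivial element $z$ which commutes with $a$ and $x$. The enlarged system is solvable in $D\times\bZ$, hence in $\Gamma$. As $\Gamma$ has trivial centre, we obtain a solution $x$ for which $\langle A,x\rangle$ is again a proper subgroup.

Repeating this, we build a chain of proper finitely generated subgroups starting at $A$, in such a way that every system over its union is considered at some stage. That union is existentially closed.
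\end{proof}

\section{Torsion groups}\label{sec:torsion}

The method of Section~\ref{sec:embedding} keeps the normalisers of finite subgroups intact, together with their elements of infinite order. To obtain a torsion group we will make them finite instead. In this section, forcing refers to the following class.

\begin{definition}
Let $\cS$ be the class of non-elementary hyperbolic groups with trivial finite radical in which the centraliser of every element of prime order is virtually special.
\end{definition}

Every non-cyclic torsion-free hyperbolic group belongs to $\cS$.

\begin{remark}\label{rem:index}
Let $S$ be a non-elementary subgroup of a hyperbolic group $G$ which normalises no nontrivial finite subgroup. Then no finite index subgroup of $S$ centralises a nontrivial element of $G$. Indeed, such an element would lie in $E(x)$ for every $x\in S$ of infinite order, and the intersection of these groups is finite and normalised by $S$. In particular, centralisers of nontrivial elements have infinite index in the members of $\cS$.
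\end{remark}

\subsection{Absorbing extensions}

\begin{lemma}\label{lem:absorbS}
Let $G\in\cS$, and let $S\leq G$ be non-elementary and normalise no nontrivial finite subgroup. Then we can force that $S$ is the whole group.
\end{lemma}
\begin{proof}
Let $f_1,\ldots,f_k$ represent the conjugacy classes of elements of prime order in $G$. By Remark~\ref{rem:index}, Fact~\ref{fct:olsh} applies to $Q=\Omega\cup\bigcup_jC_G(f_j)$, for any finite $\Omega$. In the resulting quotient, every element of prime order is conjugate to the image of some $f_j$, and its centraliser is isomorphic to $C_G(f_j)$. So the quotient belongs to $\cS$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $G\in\cS$. We can force that a given finite group $F$ embeds. We can also force that a given isomorphism $p$ between finite subgroups of $G$ is a conjugation.
\end{lemma}
\begin{proof}
Let $G^*$ be $G*F$ or $G*_p$, respectively. This is a non-elementary hyperbolic group acting on its Bass--Serre tree with finite edge stabilisers.

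If $f\in G^*$ has prime order, its centraliser acts on the nonempty subtree fixed by $f$. The vertex stabilisers of this action are centralisers of $f$ in vertex groups, so they are virtually special. By Fact~\ref{fct:special}(2), so is $C_{G^*}(f)$.

A finite subgroup normalised by $G$ commutes with a finite index subgroup of $G$. The latter is infinite, so it fixes exactly one vertex. Hence the finite subgroup fixes that vertex too, lies in $G$, and is trivial.

Thus $G^*\in\cS$, and Lemma~\ref{lem:absorbS} applies to $G\leq G^*$. In the first case, we include $F$ in the finite set which is to inject.
\end{proof}

\subsection{Centralisers in fillings}
The following proposition is the main step.

\begin{proposition}\label{prop:filling}
Let $G\in\cS$, let $P_1,\ldots,P_m$ be a malnormal family of virtually special subgroups of infinite index, and let $\Omega\subseteq G$ be finite. Then all deep fillings $\bar G=G/K$ belong to $\cS$, and $\Omega$ injects into them.

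Moreover, if $u$ has infinite order and no nontrivial power of $u$ is conjugate into any $P_i$, then $u$ has infinite order in all deep fillings.
\end{proposition}
\begin{proof}
Using Fact~\ref{fct:family}(1), enlarge the family by $E(u)$, if $u$ is given, and then by an infinite cyclic group $\langle h\rangle$. Assign trivial kernels to the new members, so that $K$ is unchanged. Enlarge $\Omega$ so that it witnesses that $G$ is not abelian.

By Fact~\ref{fct:filling}(1), for all deep fillings, $\bar G$ is hyperbolic and $\Omega$, $E(u)$ and $\langle h\rangle$ inject into it. Also, $\langle h\rangle$ is a proper subgroup of $\bar G$ which meets its conjugates by outside elements trivially. It therefore has infinite index, and $\bar G$ is non-elementary. A finite normal subgroup of $\bar G$ commutes with a nontrivial power of $h$, so it lies in $\langle h\rangle$ and is trivial.

It remains to study centralisers. We may assume that each $N_i$ is torsion-free and that $K$ is a free product as in Fact~\ref{fct:filling}(2). Then $K$ is torsion-free as well. For $f\in G$ of prime order, let $R_f$ be the subgroup generated by all the intersections $C_G(f)\cap N_i^g$, $g\in G$. It is normal in $C_G(f)$ and contained in $C_K(f)$.

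\begin{clm}\label{clm:induced}
For all deep fillings, all the groups $C_G(f)/R_f$ are virtually special.
\end{clm}
\begin{proof}[Proof of the claim]
There are finitely many conjugacy classes of $f$, so it suffices to consider one. Put $H=C_G(f)$, and let $D_j=H\cap P_{i_j}^{g_j}$ be the malnormal family in $H$ given by Fact~\ref{fct:family}(2).

Since $N_i$ is torsion-free, $H\cap N_i^g$ is trivial whenever $H\cap P_i^g$ is finite. Hence $R_f$ is the normal closure in $H$ of the groups $D_j\cap N_{i_j}^{g_j}$. These are normal of finite index in the $D_j$, so $H/R_f$ is a filling of $H$.

Any given finite index subgroup of $D_j$ is quasiconvex in $P_{i_j}^{g_j}$, hence separable in it. It therefore contains $D_j\cap N_{i_j}^{g_j}$ for all deep fillings of $G$. Now apply Fact~\ref{fct:agm}(1) to the virtually special group $H$.
\end{proof}

Fix a filling deep enough for all of the above. Let $\mathcal E$ be a finite-dimensional $G$-CW complex with finite stabilisers in which the fixed set of every finite subgroup is contractible; a subdivided Rips complex will do \cite{MS02}.

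For each left coset $gP_i$, $1\leq i\leq m$, attach to $\mathcal E$ a separate copy of the cone over $\mathcal E$ along its base. The group $G$ acts on the resulting complex, permuting the cones as it permutes the cosets. Let $Z$ be the quotient of this complex by $K$.

Thus $Z$ is a finite-dimensional $\bar G$-CW complex. It consists of $\mathcal E/K$ and, for each $i$ and each $t\in T_i$, a cone over $\mathcal E/tN_it^{-1}$, attached by the covering map. The stabiliser of an apex is conjugate to $P_i/N_i$, so it is finite.

\begin{clm}\label{clm:acyclic}
The complex $Z$ is acyclic.
\end{clm}
\begin{proof}[Proof of the claim]
As $K$ acts freely on $\mathcal E$, the spaces $\mathcal E/K$ and $\mathcal E/tN_it^{-1}$ are classifying spaces for $K$ and for its free factors. The reduced homology of a free product is the direct sum of the reduced homologies of its factors. So in the long exact sequence of the pair $(Z,\mathcal E/K)$, all connecting maps are isomorphisms.
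\end{proof}

Let $z\in\bar G$ have prime order $p$. By Claim~\ref{clm:acyclic} and Smith theory \cite[Theorem VII.10.5]{Bro82}, the fixed set $Z^z$ is nonempty and connected, and $H_1(Z^z;\bF_p)=0$. We now describe this set.

Call $f\in G$ a \emph{lift} if it has order $p$ and maps to $z$. If $z$ fixes the image in $\mathcal E/K$ of a point $x\in\mathcal E$, then exactly one preimage of $z$ in $G$ fixes $x$. This preimage has finite order and its $p$-th power lies in $K$, so it is a lift.

Consequently, the fixed set of $z$ in $\mathcal E/K$ is the disjoint union of the spaces $\mathcal E^f/C_K(f)$, one for each $K$-conjugacy class of lifts $f$. Each of these is connected, with fundamental group $C_K(f)$. The same description applies to the base of any cone whose apex is fixed, with $tP_it^{-1}$ and $tN_it^{-1}$ in place of $G$ and $K$. The other cones have no fixed points outside $\mathcal E/K$.

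Let $\cT$ be the bipartite graph whose vertices are the $K$-conjugacy classes of lifts and the apices fixed by $z$. It has one edge for each component of the fixed set in the base of a cone with fixed apex. That edge joins the apex to the component of $(\mathcal E/K)^z$ to which it is attached. Then $Z^z$ is a graph of spaces over $\cT$, with connected vertex and edge spaces.

\begin{clm}\label{clm:tree}
The graph $\cT$ is a tree, and $C_K(f)=R_f$ for every lift $f$.
\end{clm}
\begin{proof}[Proof of the claim]
The graph is connected because $Z^z$ is. At the vertex of a lift $f$, the image of every edge group has the form $C_K(f)\cap N_i^g$, so it lies in $R_f$. The vertex groups at the apices are trivial. By van Kampen's theorem, $\pi_1(Z^z)$ maps onto $\pi_1(\cT)$ and onto each $C_K(f)/R_f$.

The group $\pi_1(\cT)$ is free, and so is $C_K(f)/R_f$. Indeed, the $G$-conjugates of the $N_i$ are exactly the $K$-conjugates of the free factors of $K$, so this follows from the Kurosh subgroup theorem. Since $H_1(Z^z;\bF_p)=0$, all these free groups are trivial.
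\end{proof}

The finitely generated group $C_{\bar G}(z)$ acts on $\cT$ without inversions. The stabilisers of apices, and hence of edges, are finite. An element $gK$ fixes the class of a lift $f$ if and only if $g\in KC_G(f)$. So the stabiliser of this class is $C_G(f)/C_K(f)$, which is virtually special by Claims~\ref{clm:induced} and~\ref{clm:tree}. By Fact~\ref{fct:special}(2), $C_{\bar G}(z)$ is virtually special. Thus $\bar G\in\cS$.
\end{proof}

\subsection{Settling pairs}

\begin{proposition}\label{prop:dichotomy}
If $G\in\cS$ and $A\leq G$, then we can force that $A$ is either finite or the whole group.
\end{proposition}
\begin{proof}
We may assume that $A$ is infinite. If it is virtually cyclic, it lies in $E(x)$ for some $x$ of infinite order, and we apply Proposition~\ref{prop:filling} to the family consisting of $E(x)$. If it is non-elementary and normalises no nontrivial finite subgroup, we apply Lemma~\ref{lem:absorbS}.

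In the remaining case, a finite index subgroup of $A$ lies in $C_G(f)$ for some $f$ of prime order. It thus suffices to prove the following: a quasiconvex subgroup $H$ of a member of $\cS$ which centralises an element $f$ of prime order can be forced to be finite. We use induction on the height of $H$. For height $0$ there is nothing to do.

Let $H$ be infinite. It is virtually special by Fact~\ref{fct:special}(1), and it has infinite index by Remark~\ref{rem:index}. So the members of the malnormal family from Fact~\ref{fct:agm}(2) are also virtually special and of infinite index.

By that fact and Proposition~\ref{prop:filling}, there is a filling in $\cS$ in which the image of $H$ is quasiconvex and has smaller height. We can choose it so that any given finite set, together with $1$ and $f$, injects. Then the image of $H$ still centralises an element of prime order, and the induction hypothesis applies.
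\end{proof}

\begin{proposition}\label{prop:settleS}
In a group $G\in\cS$, every pair $(a,b)$ can be forced to be settled.
\end{proposition}
\begin{proof}
Applying Proposition~\ref{prop:dichotomy} twice, we may assume that each of $\langle a\rangle$ and $\langle b\rangle$ is finite or equal to $G$. We may then assume that the pair is not settled, so these two groups are isomorphic. If they are finite, use Lemma~\ref{lem:finite}.

Otherwise, $a\mapsto b$ extends to a non-inner automorphism $\varphi$ of $G$. By Fact~\ref{fct:comm}, some $g=w(a)$ is not commensurable with $u=\varphi(g)=w(b)$. These two elements have the same order, which must be infinite, and no nontrivial power of $u$ is conjugate into $E(g)$.

Apply Proposition~\ref{prop:filling} to the family consisting of $E(g)$ and to the element $u$. In a deep filling, $w(a)$ has finite order and $w(b)$ has infinite order. So $a$ and $b$ no longer have the same relations.
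\end{proof}

\begin{theorem}\label{thm:torsion}
Every $G\in\cS$ has an infinite simple torsion quotient $\Gamma$ which is inner ultrahomogeneous and whose proper subgroups are, up to isomorphism, exactly the countable locally finite groups.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:limit} to the following countably many stable properties:
\begin{itemize}
\item $F$ embeds, for each finite group $F$ up to isomorphism;
\item $\langle a\rangle$ is finite or the whole group, for each tuple $a$ in $G$;
\item $(a,b)$ is settled, for each pair of tuples in $G$ of equal length.
\end{itemize}
They can be forced by Lemma~\ref{lem:finite} and Propositions~\ref{prop:dichotomy} and~\ref{prop:settleS}. The limit $\Gamma$ is inner ultrahomogeneous and contains all finite groups. In particular, it is infinite and not cyclic. Its proper finitely generated subgroups are finite, so it is torsion and all its proper subgroups are locally finite. It is simple by part (2) of the Main Theorem of \cite{Rze24}.

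Conversely, let $L$ be the union of a chain of finite groups $L_0\leq L_1\leq\cdots$. Any embedding of $L_n$ into $\Gamma$ extends to $L_{n+1}$: embed $L_{n+1}$ arbitrarily and correct by a conjugation. So $L$ embeds into $\Gamma$. Its image is proper, since $\Gamma$ is infinite and finitely generated.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two generators and property (T)}

\begin{example}\label{ex:T}
A torsion-free cocompact lattice in $\operatorname{Sp}(2,1)$ is hyperbolic and has property (T). Apply Fact~\ref{fct:olsh} to it, with $S$ a free subgroup of rank $2$. This gives a non-cyclic torsion-free hyperbolic group $\Lambda$ which is $2$-generated and has property (T). Both properties pass to all quotients of $\Lambda$.
\end{example}

\begin{remark}\label{rem:aut}
If $\Gamma$ is finitely generated and inner ultrahomogeneous, then every automorphism of $\Gamma$ is inner. For our groups, $\Aut(\Gamma)\cong\Gamma$ is therefore infinite and discrete, so it has no comeagre conjugacy class. This shows that the theorem on ample generic automorphisms in \cite{Rze24} fails without a hypothesis on the age, even for simple torsion groups.
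\end{rem\ignorespaces ark}

\subsection{Finitely generated analogues of known examples}

\begin{example}
Take $\Lambda$ as in Example~\ref{ex:T} and trivial $C$. Theorem~\ref{thm:embedding} gives an infinite $2$-generated torsion-free group with property (T) and two conjugacy classes. In it, for every $n$, any two $n$-tuples which freely generate free subgroups are conjugate, as are any two which freely generate free abelian subgroups.

Letting $C$ range over all finitely generated torsion-free groups gives continuum many such groups, since each has only countably many finitely generated subgroups.
\end{example}

\begin{example}
Let $\Gamma$ be as in Theorem~\ref{thm:torsion}. Its age consists of the finite groups and of $\Gamma$ itself. So the class of finite groups remains a Fra\"iss\'e class after adding this one infinite group, and the new Fra\"iss\'e limit is $\Gamma$. Hall's group $\Gamma_F$ is a proper subgroup of $\Gamma$, and every proper finitely generated subgroup of $\Gamma$ is conjugate into it.
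\end{example}

\subsection{Finitely presented groups?}
None of our groups is finitely presented. Otherwise the sequence in Lemma~\ref{lem:limit} would stabilise, whereas its terms are not simple, by Fact~\ref{fct:acyl}(4).

\begin{question}
Is there an infinite finitely presented inner ultrahomogeneous group?
\end{question}

\end{document}
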